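\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{main}{Main theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\NMI}{\mathbf{NMI}}
\newcommand{\nov}{\mathbf{Nov}}
\newcommand{\HCK}{H_{\mathrm{CK}}}
\newcommand{\DeltaCK}{\Delta_{\mathrm{CK}}}
\newcommand{\deltaCK}{\delta_{\mathrm{CK}}}
\newcommand{\deltash}{\tilde{\Delta}_{\mathrm{sh}}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\tl}{\triangleleft}
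\newcommand{\gr}[1]{\leftarrow_{#1}}

\title{Multi-indices, Novikov algebras and rooted trees:\\ a short proof of Foissy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Foissy proved that noncommutative multi-indices form a graded operad whose part of degree $0$ is the Novikov operad, that commutative multi-indices generate a double bialgebra, and that the latter has an explicit morphism to the double bialgebra of rooted trees. We give a short, self-contained proof. The Novikov operad is identified by an exchange move on trees, with no normal form and no dimension count. The double bialgebra axioms are read off three identities between Taylor shifts and substitutions of formal series. The morphism to rooted trees respects both coproducts because a fixed-point equation has only one solution.
\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 16T05 05C05 17A30

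\tableofcontents

\section*{Introduction}

A product $\tl$ on a vector space is called \emph{pre-Lie} if it satisfies the first of the identities
\begin{align}
\label{PL}(a\tl b)\tl c-a\tl(b\tl c)&=(a\tl c)\tl b-a\tl(c\tl b),\\
\label{NAP}a\tl(b\tl c)&=b\tl(a\tl c),
\end{align}
and \emph{Novikov} if it satisfies both. The basic example is $a\tl b=D(a)b$, where $D$ is a derivation of a commutative algebra: both sides of (\ref{PL}) are then $D^2(a)bc$, and both sides of (\ref{NAP}) are $D(a)D(b)c$. In \cite{Foissy}, Foissy relates the operad $\nov$ of Novikov algebras to multi-indices and to rooted trees. We first recall the objects involved.

Let $\NMI(n)$ be the vector space with basis the words $X_{i_1}\cdots X_{i_n}$, where $i_1,\ldots,i_n\in\N$. The symmetric group permutes the letters, and the degree of such a word is $i_1+\cdots+i_n-n+1$. The words of degree $0$ span $\NMI_0(n)$. With $D$ the derivation $X_i\mapsto X_{i+1}$, words are composed by
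\begin{align}
\label{comp}X_{i_1}\cdots X_{i_n}\circ(P_1,\ldots,P_n)=D^{i_1}(P_1)\cdots D^{i_n}(P_n).
\end{align}

Let $W$ be the space of polynomials without constant term in commuting variables $x_0,x_1,\ldots$ Its basis is $(x^\alpha)_{\alpha\in\Lambda}$, where $\Lambda$ is the set of nonzero finitely supported sequences in $\N$. We put $\alpha!=\prod\alpha_i!$, $\ell(\alpha)=\sum\alpha_i$ and $\deg(x^\alpha)=1+\sum(i-1)\alpha_i$. On $W$ we have the derivation $D'=\sum x_i\,\partial/\partial x_{i+1}$ and the coproduct
\[\deltash(x^\alpha)=\sum_{\beta,\gamma\in\Lambda,\ \beta+\gamma=\alpha}\frac{\alpha!}{\beta!\,\gamma!}\,x^\beta\otimes x^\gamma.\]
Let $H$ be the symmetric algebra of $W$, with product written $\mid$. Foissy's two coproducts are the algebra morphisms $H\to H\otimes H$ given on $P\in W$ by \cite[Propositions 3.14 and 3.11]{Foissy}:
\begin{align}
\label{Delta}\Delta(P)&=P\otimes1+1\otimes P+\sum_{k\geq1}\frac1{k!}\left(D'^k\otimes{\mid}^{(k-1)}\right)\circ\deltash^{(k)}(P),\\
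\label{delta}\delta(P)&=\sum_{\alpha\in\Lambda}\frac{x^\alpha}{\alpha!}\otimes{\mid}^{(\ell(\alpha)-1)}\circ\Big(\bigotimes_{i\geq0}(D'^i)^{\otimes\alpha_i}\Big)\circ\deltash^{(\ell(\alpha)-1)}(P).
\end{align}
Here $\deltash^{(k)}$ is the iterated coproduct with $k+1$ outputs, and ${\mid}^{(k-1)}$ is the product of $k$ factors.

Finally, let $\HCK$ be the Connes--Kreimer algebra of rooted trees. For a tree $T$, let $s_T$ be the number of its automorphisms, $k_T(v)$ the fertility (number of children) of a vertex $v$, and $M(T)=\prod_v x_{k_T(v)}$. An algebra morphism $\Psi:H\to\HCK$ is defined by
\begin{align}
\label{Psi}\Psi(x^\alpha)=\alpha!\sum_{M(T)=x^\alpha}\frac{T}{s_T}.
\end{align}

The central result of \cite{Foissy} is spread over several statements (Theorem 2.8, Propositions 2.3, 2.10 and 2.19, Theorems 3.15 and 3.16), which we gather as follows.

\begin{main}[Foissy]\leavevmode
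\begin{enumerate}
\item $\NMI$ is a $\Z$-graded operad, isomorphic to the operad of commutative differential algebras. The assignment $\tl\mapsto X_1X_0$ defines an isomorphism from $\nov$ to $\NMI_0$.
\item $(H,\mid,\Delta,\delta)$ is a double bialgebra.
\item $\Psi$ is a morphism of double bialgebras. Its kernel is the ideal generated by the $x^\alpha$ of nonzero degree.
\end{enumerate}
\end{main}

In \cite{Foissy}, the injectivity of $\nov\to\NMI_0$ comes from the dimension of $\nov(n)$, hence from Dzhumadil'daev and L\"ofwall's basis of free Novikov algebras \cite{DL}. Their proof, like the later one by Bruned and Dotsenko \cite{BD}, reduces all products to ordered normal forms; see also \cite{WGZ} for a generalization. We replace this by two observations. First, grafting on a given vertex of a given tree is a polynomial in left multiplications, so any two such graftings commute in a Novikov algebra (Lemma \ref{commute}). Second, exchanging two graftings suffices to connect all trees with the same fertilities (Lemma \ref{connect}). We have not found this argument in the literature.

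The second and third items are obtained in \cite{Foissy} from the general theory of bialgebras attached to operads \cite{FoissyOp}, through brace algebras, two Guin--Oudom enveloping algebras, graded duality and functoriality. Enveloping algebras and duality also underlie the related work of Linares \cite{Linares}, of Bruned, Ebrahimi-Fard and Hou \cite{BEH,BH}, and of Zhu, Gao and Manchon \cite{ZGM}; the last paper contains the embedding (\ref{Psi}) for the first coproduct. We use none of this. Formulas (\ref{Delta}) and (\ref{delta}) list the coefficients of two operations on formal series,
\begin{align*}
f*g&=g+\sum_{k\geq0}\frac{g^k}{k!}D^k(f),&f\star g&=f(g,Dg,D^2g,\ldots),
\end{align*}
and the axioms follow from the Leibniz rule and the binomial formula (Theorem \ref{double}). The Dyson--Schwinger equation, which \cite{Foissy} studies once $\Psi$ is known to be a morphism, is here the means of proving that it is one (Theorem \ref{morphism}).

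These two operations are not new. The exponential formula in $*$ and its composition rule are those of the structure group of Linares, Otto and Tempelmayr \cite{LOT}, see also \cite{OST}. The law $\star$ is an instance of the monoid attached to an operad \cite{Chapoton}, and monoids of characters of this kind are described in \cite{FoissyOp}. In degree $0$, they are the composition and the substitution of multi-index B-series \cite{BEH}, and Proposition \ref{Bseries} is the one-dimensional form of the classical laws for B-series \cite{CHV}. Computing the cut coproduct of the solution of a Dyson--Schwinger equation from the cocycle identity is a method found in \cite{BK}. Our contribution to the last two items is the direct derivation, and in particular the treatment of the contraction coproduct by the same uniqueness argument.

Section 1 contains the definitions and two known lemmas on trees. We prove these lemmas too, so that no step of the proof is delegated to a reference. Section 2 proves the first item of the main theorem, and Section 3 the other two. Section 4 recovers Foissy's results on Dyson--Schwinger subalgebras, on the polynomial invariant and on the antipode.

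\bigskip

\noindent\textbf{Notations.}
\begin{enumerate}
\item The base field $\K$ has characteristic zero, and $[n]=\{1,\ldots,n\}$.
\item Trees are finite, rooted and nonempty. If $v$ is a vertex of $S$, then $S\gr{v}T$ is the tree obtained from the disjoint union of $S$ and $T$ by making the root of $T$ a child of $v$.
\item The operad of a class of algebras is viewed in the usual way: its component of arity $n$ is the multilinear part of the free algebra on $y_1,\ldots,y_n$, and its composition is substitution.
\end{enumerate}

\section{Reminders}

\subsection{Bialgebras in cointeraction}

\begin{defi}
A double bialgebra is an algebra with two bialgebra structures, of coproducts $\Delta,\delta$ and counits $\varepsilon_\Delta,\epsilon_\delta$, such that
\begin{align*}
(\Delta\otimes\id)\circ\delta&=m_{1,3,24}\circ(\delta\otimes\delta)\circ\Delta,&(\varepsilon_\Delta\otimes\id)\circ\delta&=\varepsilon_\Delta(\cdot)1,
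\end{align*}
where $m_{1,3,24}(a\otimes b\otimes c\otimes d)=a\otimes c\otimes bd$. Morphisms are the algebra morphisms that respect both coproducts and both counits.
\end{defi}

\subsection{Evaluating trees in a pre-Lie algebra}

The following construction is standard \cite{CL,OG}. In a pre-Lie algebra $N$, put $\{a;\}=a$ and
\begin{align}
\label{brace}\{a;b_1,\ldots,b_k,b\}=\{a;b_1,\ldots,b_k\}\tl b-\sum_{i=1}^k\{a;b_1,\ldots,b_i\tl b,\ldots,b_k\}.
\end{align}
Fix $y_1,y_2,\ldots\in N$, and consider trees whose vertices are labelled by positive integers. If the root of $T$ has label $i$ and carries the branches $T_1,\ldots,T_k$, put
\[\pi(T)=\{y_i;\pi(T_1),\ldots,\pi(T_k)\}.\]

\begin{lemma}\label{eval}
The element $\pi(T)$ does not depend on the order of the branches, and
\begin{align}
\label{graft}\pi(S)\tl\pi(T)=\sum_{v\in S}\pi(S\gr{v}T).
\end{align}
\end{lemma}

\begin{proof}
Let $R_b(x)=x\tl b$. Let $\nabla_b\varphi=R_b\circ\varphi-\sum_i\varphi\circ_iR_b$ be the natural action of $R_b\in\mathfrak{gl}(N)$ on multilinear maps $\varphi:N^k\to N$. Identity (\ref{PL}) reads $[R_c,R_b]=R_{b\tl c}-R_{c\tl b}$, so $[\nabla_c,\nabla_b]=\nabla_{b\tl c}-\nabla_{c\tl b}$. By (\ref{brace}), the $k$-linear maps $\varphi_k=\{a;-,\ldots,-\}$ satisfy
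\begin{align*}
\varphi_{k+1}(-,b)&=\nabla_b\varphi_k,&\varphi_{k+2}(-,b,c)&=(\nabla_c\nabla_b-\nabla_{b\tl c})\varphi_k.
\end{align*}
The second formula gives symmetry in the last two arguments. The first gives, inductively, symmetry in all arguments but the last. So every $\varphi_k$ is symmetric.

Now (\ref{graft}) follows from (\ref{brace}) by induction on $S$. Grafting on the root gives the left side of (\ref{brace}), and grafting on the vertices of the $i$-th branch gives the $i$-th term of the sum.
\end{proof}

\subsection{The two coproducts on rooted trees}

The algebra $\HCK$ is the polynomial algebra on isomorphism classes of trees, and its monomials are forests. Its two multiplicative coproducts \cite{CK,CEM} are given on a tree by
\begin{align*}
\DeltaCK(T)&=1\otimes T+\sum_S S\otimes(T\setminus S),&\deltaCK(T)&=\sum_E T/E\otimes T_{|E}.
\end{align*}
Here $S$ runs over the subtrees containing the root, and $E$ over all sets of edges. In $T/E$ the edges of $E$ are contracted, and $T_{|E}$ is the spanning forest with edge set $E$. The counit $\varepsilon_\Delta$ vanishes on all trees. The counit $\epsilon_\delta$ is $1$ on the one-vertex tree $\bullet$ and $0$ on the other trees.

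Let $B^+$ be the linear map that joins the trees of a forest to a new root, and put $B_1=B^+\otimes\id$. Let $\rho$ be the algebra endomorphism of $\HCK\otimes\HCK$ given by $\rho(a\otimes b)=(1\otimes a)\,\deltaCK(b)$. The first identity below is the cocycle identity of \cite{CK}. A recursion similar to the second appears, for planar trees, in \cite{LMK}.

\begin{lemma}
For any forest $F$ and any tree $T$,
\begin{align}
\label{recD}\DeltaCK(B^+F)&=1\otimes B^+F+B_1\DeltaCK(F),\\
\label{recd}\deltaCK(T)&=B_1\rho\big(\DeltaCK(T)-1\otimes T\big).
\end{align}
\end{lemma}

\begin{proof}
To choose a subtree of $B^+F$ containing the root is to choose, in each tree of $F$, either nothing or a subtree containing the root. This is (\ref{recD}). To choose $E$ is to choose the component $S$ of the root in $T_{|E}$, and then any set $E'$ of edges of $T\setminus S$. As $T/E=B^+((T\setminus S)/E')$ and $T_{|E}=S\cdot(T\setminus S)_{|E'}$, we get (\ref{recd}).
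\end{proof}

\section{Multi-indices and the Novikov operad}

\subsection{Differential polynomials}

Let $\K\{y\}$ be the algebra of polynomials without constant term in commuting variables $y_j^{(i)}$, where $j\geq1$ and $i\geq0$, with the derivation $D(y_j^{(i)})=y_j^{(i+1)}$. We identify the word $X_{i_1}\cdots X_{i_n}$ with the monomial $y_1^{(i_1)}\cdots y_n^{(i_n)}$. The next proof is that of \cite{Foissy}, arranged so that the operad axioms need no verification.

\begin{prop}\label{CDA}
$\NMI$ is the operad of (nonunital) commutative differential algebras, with product $X_0X_0$ and derivation $X_1$. It is graded by the degree.
\end{prop}

\begin{proof}
Given elements $b_j$ of a commutative algebra with a derivation $\partial$, the algebra morphism $y_j^{(i)}\mapsto\partial^i(b_j)$ intertwines $D$ and $\partial$, since it does so on the generators. It is the only such morphism sending each $y_j=y_j^{(0)}$ to $b_j$. So $\K\{y\}$ is free on the $y_j$. Its multilinear part in $y_1,\ldots,y_n$ is $\NMI(n)$, and substitution is (\ref{comp}). The sum of the indices and the length minus one are both additive under composition and invariant under permutations. Hence so is their difference, the degree.
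\end{proof}

\subsection{Exchanges}

\begin{defi}
An exchange is a move between labelled trees of the form
\[S\gr{v}(S'\gr{v'}U)\quad\longleftrightarrow\quad S'\gr{v'}(S\gr{v}U).\]
Two trees are equivalent if they are joined by a sequence of exchanges.
\end{defi}

An exchange preserves the fertility of each vertex.

\begin{lemma}\label{commute}
If $N$ is a Novikov algebra, equivalent trees have the same image under $\pi$.
\end{lemma}

\begin{proof}
By (\ref{NAP}), the operators $L_a:x\mapsto a\tl x$ generate a commutative subalgebra $\calL$ of $\mathrm{End}(N)$. It is therefore enough to find, for each tree $S$ and each vertex $v$ of $S$, an element $G_{S,v}\in\calL$ such that
\[\pi(S\gr{v}U)=G_{S,v}(\pi(U))\quad\text{for all trees }U.\]
We use induction on the number of vertices of $S$. If $v$ has a parent $p$, write $S=S'\gr{p}S''$, where $S''$ has root $v$, and take $G_{S,v}=G_{S',p}\,G_{S'',v}$. For the root $r$, formula (\ref{graft}) then allows us to take $G_{S,r}=L_{\pi(S)}-\sum_{v\neq r}G_{S,v}$.
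\end{proof}

\begin{lemma}\label{connect}
Let $V$ be a finite set of labels, and let $k:V\to\N$ have sum $|V|-1$. The trees with vertex set $V$ and fertility function $k$ form exactly one equivalence class.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being clear. If $|V|\geq2$, there are $z,a\in V$ with $k(z)=0$ and $k(a)>0$. Call a tree of fertility $k$ \emph{good} if $z$ is a child of $a$.

The good trees are the trees $T'\gr{a}\bullet_z$, where $T'$ has vertex set $V\setminus\{z\}$ and fertility $k$ lowered by one at $a$. By induction, such trees $T'$ exist and are all equivalent. An exchange remains an exchange when $z$ is attached to $a$, in whichever of the three pieces contains $a$. So good trees exist and are all equivalent.

Any tree of fertility $k$ becomes good after at most two exchanges.
\begin{itemize}
\item If $a$ has a parent $p$, cut the edge from $p$ to $a$ and one edge from $a$ to a child. This writes the tree as $S\gr{p}(S'\gr{a}U)$, with $a$ the root of $S'$. The exchange makes $a$ the root.
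\item If $a$ is the root and the parent $q$ of $z$ is not $a$, cut the first and the last edge of the path from $a$ to $z$. This writes the tree as $S\gr{a}(S'\gr{q}\bullet_z)$. The exchange makes $z$ a child of $a$.\qedhere
\end{itemize}
\end{proof}

\subsection{From $\nov$ to $\NMI_0$}

\begin{theo}\label{novikov}
The operad morphism $\theta:\nov\to\NMI$ sending $\tl$ to $X_1X_0$ is an isomorphism onto $\NMI_0$.
\end{theo}

\begin{proof}
Let $N$ be the free Novikov algebra on $y_1,y_2,\ldots$ Then $\theta$ is the restriction to multilinear parts of the morphism $N\to\K\{y\}$ fixing the $y_j$, where $a\tl b=D(a)b$ in $\K\{y\}$. In $\K\{y\}$, recursion (\ref{brace}) and the Leibniz rule give $\{a;b_1,\ldots,b_k\}=D^k(a)b_1\cdots b_k$. Hence, for any tree $T$ with vertex set $[n]$,
\[\theta(\pi(T))=X_{k_T(1)}\cdots X_{k_T(n)}.\]
By (\ref{graft}), these elements $\pi(T)$ span $\nov(n)$. By Lemmas \ref{commute} and \ref{connect}, $\pi(T)$ depends only on $k_T$, which ranges over all maps $k:[n]\to\N$ of sum $n-1$. We thus have a spanning family of $\nov(n)$ indexed by these maps, and $\theta$ sends it to the basis $(X_{k(1)}\cdots X_{k(n)})_k$ of $\NMI_0(n)$. So it is a basis, and $\theta$ is an isomorphism.
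\end{proof}

\section{The double bialgebra of multi-indices}

\subsection{Two operations on formal series}

From now on the $X_i$ commute. For a commutative unital algebra $R$, let $A(R)$ be the algebra of formal series $\sum_{\alpha\in\Lambda}r_\alpha X^\alpha$ with $r_\alpha\in R$, and let $D=\sum X_{i+1}\,\partial/\partial X_i$. Give $X_i$ the \emph{size} $i+1$. There are finitely many monomials of each size, and $D$ raises the size by one. All the sums below are finite in each size, and continuity refers to the filtration by size.

\begin{defi}
For $f,g\in A(R)$, put
\begin{align*}
\sigma_g(f)&=f(g,Dg,D^2g,\ldots),&f\star g&=\sigma_g(f),\\
\tau_g(f)&=\sum_{k\geq0}\frac{g^k}{k!}D^k(f),&f*g&=g+\tau_g(f).
\end{align*}
\end{defi}

The substitution $\sigma_g$ is the unique continuous $R$-algebra endomorphism that commutes with $D$ and sends $X_0$ to $g$. The Taylor shift $\tau_g$ is also a continuous $R$-algebra endomorphism, by the Leibniz rule.

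\begin{lemma}\label{three}
For $g,h\in A(R)$,
\begin{align*}
\sigma_h\sigma_g&=\sigma_{g\star h},&\sigma_h\tau_g&=\tau_{g\star h}\,\sigma_h,&\tau_h\tau_g&=\tau_{g*h}.
\end{align*}
\end{lemma}

\begin{proof}
The endomorphism $\sigma_h\sigma_g$ commutes with $D$ and sends $X_0$ to $g\star h$, which gives the first identity. For the second, apply $\sigma_h$ to the sum defining $\tau_g(f)$. For the third,
\[\tau_h\tau_g(f)=\sum_{k}\frac{\tau_h(g)^k}{k!}\tau_h(D^kf)=\sum_{k,l}\frac{\tau_h(g)^k\,h^l}{k!\,l!}D^{k+l}f=\sum_n\frac{(h+\tau_h(g))^n}{n!}D^nf.\qedhere\]
\end{proof}

\begin{prop}\label{laws}
The operations $*$ and $\star$ are associative, with units $0$ and $X_0$ respectively. Moreover, $(f*g)\star h=(f\star h)*(g\star h)$ and $0\star h=0$.
\end{prop}

\begin{proof}
The assertions on $0$ and $X_0$ are immediate. By Lemma \ref{three},
\begin{align*}
(f\star g)\star h&=\sigma_h\sigma_g(f)=f\star(g\star h),\\
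(f*g)*h&=h+\tau_h(g)+\tau_h\tau_g(f)=g*h+\tau_{g*h}(f)=f*(g*h),\\
(f*g)\star h&=\sigma_h(g)+\sigma_h\tau_g(f)=g\star h+\tau_{g\star h}(f\star h)=(f\star h)*(g\star h).\qedhere
\end{align*}
\end{proof}

\subsection{The two coproducts}

A linear map $R\to R'$ acts on series coefficientwise. If it is an algebra morphism, it is compatible with $\sigma$, $\tau$, $*$ and $\star$. For $f\in A(R)$, we write $f_j\in A(R^{\otimes n})$ for the copy of $f$ whose coefficients lie in the $j$-th tensor factor. Consider the generic series
\[\calX=\sum_{\alpha\in\Lambda}x^\alpha\frac{X^\alpha}{\alpha!}\in A(H).\]
As the $x^\alpha$ freely generate $H$, the map $\phi\mapsto\phi(\calX)$ is a bijection from the set of algebra morphisms $H\to R$ to $A(R)$.

\begin{lemma}\label{generic}
The coproducts (\ref{Delta}) and (\ref{delta}) satisfy $\Delta(\calX)=\calX_1*\calX_2$ and $\delta(\calX)=\calX_1\star\calX_2$.
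\end{lemma}

\begin{proof}
Pair $A(R)$ with $W$ by $\langle\sum_\beta r_\beta X^\beta,x^\alpha\rangle=\alpha!\,r_\alpha$, so that $\langle\calX,P\rangle=P$. On monomials, one sees that multiplication by $X_i$ is adjoint to $\partial/\partial x_i$, that $\partial/\partial X_i$ is adjoint to multiplication by $x_i$, and that the product is adjoint to $\deltash$. Thus, writing $\deltash(P)=\sum P'\otimes P''$,
\begin{align*}
\langle Df,P\rangle&=\langle f,D'P\rangle,&\langle fg,P\rangle&=\sum\langle f,P'\rangle\langle g,P''\rangle.
\end{align*}
By these two rules, pairing $P$ with
\begin{align*}
\calX_1*\calX_2&=\calX_1+\calX_2+\sum_{k\geq1}\frac1{k!}D^k(\calX_1)\,\calX_2^k,&
\calX_1\star\calX_2&=\sum_{\alpha\in\Lambda}\frac{x^\alpha\otimes1}{\alpha!}\prod_{i\geq0}(D^i\calX_2)^{\alpha_i}
\end{align*}
gives (\ref{Delta}) and (\ref{delta}), term by term.
\end{proof}

\begin{theo}\label{double}
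$(H,\mid,\Delta,\delta)$ is a double bialgebra. Its counits are the characters defined by $\varepsilon_\Delta(\calX)=0$ and $\epsilon_\delta(\calX)=X_0$.
\end{theo}

\begin{proof}
Since $H$ is commutative, each axiom is an equality between two algebra morphisms defined on $H$, and can be tested on $\calX$. By Lemma \ref{generic}, the two coassociativities and the compatibility between $\Delta$ and $\delta$ become
\begin{align*}
(\calX_1*\calX_2)*\calX_3&=\calX_1*(\calX_2*\calX_3),\\
(\calX_1\star\calX_2)\star\calX_3&=\calX_1\star(\calX_2\star\calX_3),\\
(\calX_1*\calX_2)\star\calX_3&=(\calX_1\star\calX_3)*(\calX_2\star\calX_3).
\end{align*}
The axioms involving the counits become $0*\calX=\calX*0=\calX$, $X_0\star\calX=\calX\star X_0=\calX$ and $0\star\calX=0$. All of these hold by Proposition \ref{laws}.
\end{proof}

\subsection{The morphism to rooted trees}

By (\ref{Psi}), the image of $\calX$ under $\Psi$ is
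\[\scrT=\sum_T\frac{T}{s_T}\prod_{v\in T}X_{k_T(v)}\in A(\HCK).\]
Each tree is uniquely of the form $T=B^+(T_1^{m_1}\cdots T_r^{m_r})$, with the $T_j$ distinct and $r\geq0$. Its root has fertility $\sum m_j$, and $s_T=\prod m_j!\,s_{T_j}^{m_j}$. The multinomial formula therefore gives the Dyson--Schwinger equation
\begin{align}
\label{DSE}\scrT=B^+\Big(\sum_{k\geq0}\frac{\scrT^k}{k!}X_k\Big)=B^+\tau_\scrT(X_0).
\end{align}
This equation characterizes $\scrT$, and hence $\Psi$, by the following lemma.

\begin{lemma}\label{unique}
Let $B:R\to R$ be linear and let $e,f\in A(R)$. The equation $u=e+B\tau_u(f)$ has exactly one solution $u\in A(R)$.
\end{lemma}

\begin{proof}
The series $D^k(f)$ have no constant term. So the terms of size $n$ on the right side depend only on the terms of $u$ of size less than $n$.
\end{proof}

\begin{prop}\label{Bseries}
$\DeltaCK(\scrT)=\scrT_1*\scrT_2$ and $\deltaCK(\scrT)=\scrT_1\star\scrT_2$.
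\end{prop}

\begin{proof}
The map $B_1$ commutes with $D$ and with multiplication by series with coefficients in $1\otimes\HCK$. So it commutes with $\tau_{\scrT_2}$ and with $\sigma_{\scrT_2}$. Apply these two operators to the equation $\scrT_1=B_1\tau_{\scrT_1}(X_0)$. By Lemma \ref{three}, the series $u=\scrT_1*\scrT_2$ and $w=\scrT_1\star\scrT_2$ satisfy
\begin{align}
\label{two}u&=\scrT_2+B_1\tau_u(X_0),&w&=B_1\tau_w(\scrT_2).
\end{align}

By (\ref{recD}) and (\ref{DSE}), $\DeltaCK(\scrT)$ solves the first equation of (\ref{two}). So it equals $u$, by Lemma \ref{unique}.

The algebra morphism $\rho$ sends $\scrT_1$ to $\scrT_2$, and $\scrT_2$ to $\deltaCK(\scrT)$. As the coefficients of $\scrT$ are linear combinations of trees, (\ref{recd}) gives
\[\deltaCK(\scrT)=B_1\rho(u-\scrT_2)=B_1\rho\big(\tau_{\scrT_2}(\scrT_1)\big)=B_1\tau_{\deltaCK(\scrT)}(\scrT_2).\]
Thus $\deltaCK(\scrT)$ solves the second equation of (\ref{two}), and equals $w$.
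\end{proof}

\begin{theo}\label{morphism}
$\Psi:H\to\HCK$ is a morphism of double bialgebras. Its kernel is the ideal generated by the $x^\alpha$ of nonzero degree.
\end{theo}

\begin{proof}
By Lemma \ref{generic} and Proposition \ref{Bseries},
\[(\Psi\otimes\Psi)\circ\Delta(\calX)=\scrT_1*\scrT_2=\DeltaCK\circ\Psi(\calX),\]
and likewise for $\delta$, with $\star$ in place of $*$. The counits are respected because $\varepsilon_\Delta(\scrT)=0$ and $\epsilon_\delta(\scrT)=X_0$.

A tree has one more vertex than it has edges, so $M(T)$ has degree $0$. Hence $\Psi(x^\alpha)=0$ if $\deg(x^\alpha)\neq0$. By Lemma \ref{connect}, every monomial of degree $0$ is of the form $M(T)$. The images of these monomials are then nonzero linear combinations of trees, with pairwise disjoint supports. They are linearly independent linear forms in the generators of the polynomial algebra $\HCK$, so they are algebraically independent. This gives the kernel.
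\end{proof}

Proposition \ref{CDA} and Theorems \ref{novikov}, \ref{double} and \ref{morphism} together prove the main theorem.

\section{Some consequences}

\subsection{Dyson--Schwinger subalgebras}

Let $a=(a_i)_{i\in\N}$ be a sequence of scalars. As in Lemma \ref{unique}, the equation $u=B^+(\sum_i a_iX_iu^i)$ has a unique solution. Let $H_a$ be the subalgebra of $\HCK$ generated by its coefficients.

\begin{cor}[{\cite[Theorem 3.21]{Foissy}}]
$H_a$ is a Hopf subalgebra of $(\HCK,\DeltaCK)$ exactly when $a_0=0$ or the set $I=\{i\mid a_i\neq0\}$ is an initial segment of $\N$. When $I=\N$, it is the image of $\Psi$.
\end{cor}

\begin{proof}
By (\ref{DSE}), the solution is obtained from $\scrT$ by replacing each $X_i$ with $i!\,a_iX_i$. So $H_a$ is generated by $\Psi(W_I)$, where $W_I=W\cap\K[x_i\mid i\in I]$. This gives the last assertion. If $a_0=0$, then $H_a=\K$, since every tree has a leaf. If $I$ is an initial segment, then $W_I$ is stable under $D'$ and $\deltash$. By (\ref{Delta}) and Theorem \ref{morphism}, $H_a$ is a subbialgebra. It is graded by the number of vertices and connected, so it is a Hopf subalgebra.

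Conversely, suppose that $H_a$ is a Hopf subalgebra and that $0$ and $i+1$ belong to $I$. Then $H_a$ contains $\Psi(x_{i+1}x_0^{i+1})=B^+(\bullet^{i+1})$, whose coproduct contains the term $(i+1)B^+(\bullet^i)\otimes\bullet$. The forests occurring in elements of $H_a$ have all their fertilities in $I$, so $i\in I$.
\end{proof}

\subsection{The polynomial invariant and the antipode}

The algebra $\K[t]$ is a double bialgebra, with $\Delta(t)=t\otimes1+1\otimes t$ and $\delta(t)=t\otimes t$. Let $L$ be its summation operator, defined by $L(p)(0)=0$ and $L(p)(t+1)-L(p)(t)=p(t)$.

\begin{cor}[{\cite[Section 4]{Foissy}}]
There is a unique double bialgebra morphism $\Phi:H\to\K[t]$, and the series $\calP(t)=\Phi(\calX)$ is the solution of $\calP=L\tau_\calP(X_0)$. The antipode of $(H,\mid,\Delta)$ is the algebra endomorphism sending $\calX$ to $\calP(-1)\star\calX$.
\end{cor}

\begin{proof}
Polynomial identities can be tested on $\N$. So a series $\calP\in A(\K[t])$ defines a double bialgebra morphism if and only if, for all $m,n\in\N$,
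\begin{align*}
\calP(0)&=0,&\calP(1)&=X_0,&\calP(m+n)&=\calP(m)*\calP(n),&\calP(mn)&=\calP(m)\star\calP(n).
\end{align*}
The first three conditions say that $\calP(n)=X_0^{*n}$ for all $n$. They imply the fourth, as $X_0^{*m}\star g=g^{*m}$ by Proposition \ref{laws}. They can be rewritten as $\calP(0)=0$ and $\calP(n+1)=\calP(n)+\tau_{\calP(n)}(X_0)$, that is, as $\calP=L\tau_\calP(X_0)$. Lemma \ref{unique} gives existence and uniqueness.

The third condition extends to all $m,n\in\Z$, so $\calP(-1)$ is the inverse of $X_0$ for $*$. By Proposition \ref{laws}, $\calP(-1)\star\calX$ is the inverse of $X_0\star\calX=\calX$ for $*$. By Lemma \ref{generic}, this is the antipode axiom.
\end{proof}

\end{document}
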